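# The exact minimax rate for learning voting ensembles from finitely many generations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weights of a plurality-voting ensemble of language models are learned from $Q$ labeled questions and $N$ generations per model and question. Zhang and Amini found the minimax excess risk in parts of a scalar submodel, conjectured a formula for that submodel, and left general ensembles open. We prove that, under their margin condition with exponent $\beta$, the minimax risk for any fixed number of models is of exact order
$$Q^{-1/2}+\left(\frac{\log N}{\sqrt{N\min\{N,\log(QN)\}}}\right)^{\beta}.$$
This holds for all $Q$, $N$ and $\beta$, uniformly in the number of candidate answers, which may be infinite. One estimator attains the rate without knowing $\beta$. Under a two-sided margin condition with finitely many answers, the factor $\log N$ disappears. This solves the scalar model and disproves the conjecture. We also find the optimal exponent for a total budget of generations, and show that giving every question the same number of generations is polynomially suboptimal.

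## 1. Introduction

### 1.1 Setting

We use the model of Zhang and Amini [ZA], which builds on the Best-of-$\infty$ ensembles of [KOO]. There are $K\ge2$ models, and questions $q$ are drawn from an unknown population. The candidate answers to a question are numbered by integers $0\le a<A$, with $0$ the gold answer. We allow $2\le A\le\infty$. Model $i$ has answer distribution $p_i(\cdot\mid q)$.

For a vector $p$, put $M(p)=p(0)-\max_{a\ge1}p(a)$. For $w$ in the simplex $\Delta_K$, define
$$p_{w,q}=\sum_iw_ip_i(\cdot\mid q),\qquad M_q(w)=M(p_{w,q}),\qquad R(w)=\mathbb P\{M_q(w)\le0\}.$$
Write $S(w)=1-R(w)$ for the success probability. The learner sees $Q$ iid questions, their gold answers, and $N\ge2$ independent generations from each model on each question. It may randomize.

Fix $\beta>0$ and $L\ge1$. We consider two classes of environments. In each, $R$ has a minimizer $w^\star$ whose margin $M^\star=M_q(w^\star)$ satisfies, for all $t>0$,
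$$\mathcal P_1:\ \ \mathbb P\{0<M^\star\le t\}\le Lt^\beta,\qquad\qquad \mathcal P_2:\ \ \mathbb P\{|M^\star|\le t\}\le Lt^\beta .$$
The first condition is Assumption 2.1 of [ZA], whose restriction $t\le t_0$ can be removed by enlarging $L$. Nothing is assumed at other weights. Let
$$\mathcal R_k(Q,N)=\inf_{\hat w}\sup_{\mathcal P_k}\ \mathbb E\,R(\hat w)-R(w^\star).$$

The *scalar model* of [ZA] is a subclass of $\mathcal P_2$. It has $K=A=2$ and $p_1(0\mid q)=1-p_2(0\mid q)=(1+Z_q)/2$, where $\mathbb P\{|Z_q|\le t\}\le Lt^\beta$. The learner sees one sufficient count $\mathrm{Bin}(2N,(1+Z_q)/2)$ per question and picks one of the two models. We write $\mathcal R_{\rm sc}(Q,N)$ for the minimax excess risk in this model.

### 1.2 What was known

The best previous results are those of [ZA].

* On $\mathcal P_1$, buffered empirical risk minimization (ERM) has excess risk $O\big(\sqrt{K\log(AQ)/Q}+(\log(KAQ)/N)^{\beta/2}\big)$. This bound is vacuous if $A=\infty$ or $Q\ge e^N$.
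* The scalar risk is of order $Q^{-1/2}$ for $Q\lesssim N^\beta$, and of order $N^{-\beta}$ for $Q\gtrsim16^NN^{2\beta+1/2}$.
* For $\beta\le1$ and $N^{\beta+1+\eta}\lesssim Q\le e^{cN}$, the scalar risk is of order $(N\log Q)^{-\beta/2}$.

The scalar lower bounds transfer to $\mathcal P_1$. Conjecture 6.4 of [ZA] asserts that, with $n=2N$,
$$\mathcal R_{\rm sc}\asymp\Psi:=\min_{1\le d\le n}\Big\{d^{-\beta}+\frac{\kappa_{d,n}}{\sqrt Q}\Big\},\qquad \kappa_{d,n}^2=\prod_{r=0}^{d-1}\frac{n+r+2}{n-r}.\tag{1}$$
Zhang and Amini also ask for matching estimators for general ensembles, for adaptation to $\beta$, and for guidance on dividing a budget between questions and generations.

Other sharp results for binomial mixtures concern Wasserstein recovery [TKV, VKVK], smooth mixing densities [LK], and the fraction of positively biased coins under a known gap [LV]. These problems have a one-dimensional latent variable and no weights to learn.

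### 1.3 Results

Define
$$D(Q,N)=\sqrt{N\min\{N,\log(QN)\}},\qquad \rho(Q,N)=Q^{-1/2}+\Big(\frac{\log N}{D(Q,N)}\Big)^{\beta}.$$

**Theorem 1 (general ensembles).** There is an estimator $\hat w$, not depending on $\beta$, $L$ or $A$, such that for all $Q\ge K$, $N\ge2$ and $2\le A\le\infty$,
$$\sup_{\mathcal P_1}\ \mathbb E R(\hat w)-R(w^\star)\le C_{\beta,L}\,\rho(Q/K,N).\tag{2}$$
Conversely, $\mathcal R_1(Q,N)\ge c_\beta\,\rho(Q,N)$ for all $Q\ge1$. Hence, for fixed $K,\beta,L$,
$$\mathcal R_1(Q,N)\asymp\rho(Q,N)\qquad\text{uniformly in }Q,\ N\text{ and }A.$$

**Theorem 2 (two-sided margin).** For $A<\infty$, the same estimator satisfies
$$\sup_{\mathcal P_2}\ \mathbb E R(\hat w)-R(w^\star)\le C_{\beta,L}\Big[\sqrt{K/Q}+\Big(\frac{\log A}{D(Q/K,N)}\Big)^\beta\Big].\tag{3}$$
For fixed $K,A,\beta,L$, uniformly in $Q$ and $N$,
$$\mathcal R_2(Q,N)\asymp\mathcal R_{\rm sc}(Q,N)\asymp Q^{-1/2}+D(Q,N)^{-\beta}.$$
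In particular, conjecture (1) is false for every $\beta>0$.

The two theorems give the following rates.

| Number of questions | $\mathcal P_1$ | $\mathcal P_2$ and scalar model |
|---|---|---|
| small | $Q^{-1/2}$, up to $Q\asymp(N/\log N)^\beta$ | $Q^{-1/2}$, up to $Q\asymp(N\log N)^\beta$ |
| larger, polynomial in $N$ | $(\log N/N)^{\beta/2}$ | $(N\log N)^{-\beta/2}$ |
| superpolynomial, at most $e^N$ | $(\log N)^\beta(N\log Q)^{-\beta/2}$ | $(N\log Q)^{-\beta/2}$ |
| at least $e^N$ | $(\log N/N)^\beta$ | $N^{-\beta}$ |

So no estimator matches the scalar lower bounds on $\mathcal P_1$. For polynomial $Q$, the generation term of buffered ERM is optimal, including its logarithm. For larger $Q$, pooling counts across questions improves the rate for general ensembles, and eventually squares it.

Now give the learner a total budget of $B$ generations. At each step it chooses, based on everything seen so far, a model and either a fresh or an earlier question, and receives one generation. Let $\mathcal R^{\rm seq}(B)$ be the minimax excess risk on $\mathcal P_1$ over all such strategies.

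**Theorem 3 (generation budget).** For fixed $K,\beta,L$, uniformly in $A\le\infty$ and $B\ge2K$,
$$B^{-1/2}+B^{-\frac\beta{\beta+2}}\ \lesssim\ \mathcal R^{\rm seq}(B)\ \lesssim\ B^{-1/2}+\Big(\frac{\log^7B}B\Big)^{\frac\beta{\beta+2}}.$$
The upper bound is attained by a design fixed in advance, and neither the design nor the estimator uses $\beta$, $L$ or $A$. In contrast,
$$\min_{KQN\le B}\mathcal R_1(Q,N)\asymp\Big(\frac{\log B}{B}\Big)^{\frac{\beta}{2\beta+2}}.$$

For $\beta>2$ the sequential rate is exactly $B^{-1/2}$, as if each generation revealed the answer distributions of a new question.

These are statistical results. The estimators search grids of size exponential in $K$, and we do not claim that the dependence on $K$ is optimal. Theorem 3 leaves a logarithmic gap when $\beta\le2$.

### 1.4 Ideas and credit

The main step is Lemma 1. A bounded function that is band-limited in each coordinate separately has an almost unbiased estimator from categorical samples, and the size of this estimator does not depend on the dimension. We apply this to a minorant of the success indicator and maximize a lower confidence bound on $S(w)$. The bound is valid in every environment, which gives adaptation. The extra $\log N$ in the lower bound comes from polynomial extrapolation across a gap (Lemma 5).

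We use several known ideas:

* band-limited minorants, in the spirit of Beurling and Selberg [V];
* deconvolved empirical risks [LM] and conservative estimation of mixture tails [BVJ];
* sample splitting that confines bias correction to the nonsmooth region, and lower bounds by moment matching [LNS, CL];
* multilevel Monte Carlo for nested probabilities [GH].

## 2. A dimension-free conservative statistic

Let $\mathcal B_d$ be the space of smooth real functions on $\mathbb R^k$ with the following property. Every partial derivative, of any order including zero, is bounded, and in each variable separately it extends to an entire function of exponential type at most $d$.

We use the Duffin–Schaeffer inequality [DS]. If $g$ is entire of exponential type at most $d$, and is real with $|g|\le1$ on $\mathbb R$, then $g'^2+d^2g^2\le d^2$ on $\mathbb R$. With Cauchy–Schwarz, this gives for $f\in\mathcal B_d$ and $\mu>0$
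$$\|\partial_af\|_\infty\le d\|f\|_\infty,\qquad \|(1+\partial_a/\mu)f\|_\infty\le\sqrt{1+d^2/\mu^2}\,\|f\|_\infty .\tag{4}$$

**Lemma 1.** Let $0<d\le n/4$ and $f\in\mathcal B_d$ with $\|f\|_\infty\le1$. Let $X_1,\dots,X_n$ be iid from a probability vector $p\in\mathbb R^k$. Put $\mu=n/4$, draw an independent $T\sim\mathrm{Poisson}(\mu)$, and set
$$Y=\mathbf 1\{T\le n\}\,\Big[\prod_{r=1}^T(1+\partial_{X_r}/\mu)f\Big](0).$$
Then $|Y|\le e^{8d^2/n}$ and $|\mathbb EY-f(p)|\le e^{-n/11}$.

*Proof.* By (4), $|Y|\le(1+16d^2/n^2)^{n/2}\le e^{8d^2/n}$.

Extend the sample to an infinite sequence, and let $Y'$ be $Y$ without the indicator. Put $\partial_p=\sum_ap(a)\partial_a$. This is a convex combination, so $\|\partial_p^jf\|_\infty\le d^j$. Since $\mathbb E\binom Tj=\mu^j/j!$,
$$\mathbb EY'=\mathbb E\,[(1+\partial_p/\mu)^Tf](0)=\sum_{j\ge0}\frac{\partial_p^jf(0)}{j!}=f(p).$$
The derivative bound justifies both the interchange and the Taylor expansion. Finally $|Y'|\le2^{T/2}$, so
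$$\mathbb E|Y-Y'|\le2^{-n/2}\,\mathbb E2^T=2^{-n/2}e^{n/4}\le e^{-n/11}.\qquad\square$$

**Lemma 2.** Let $s\ge1$ be an integer, $d>0$, and $\varepsilon=512s/d$. There is $f\in\mathcal B_d$ on $\mathbb R^{\{0,\dots,2^s\}}$ with $\|f\|_\infty\le1$ such that, for all $x$,
$$\mathbf 1\{M(x)>2\varepsilon\}-2^{-s}\big(1+|M(x)|/\varepsilon\big)^{-s}\ \le\ f(x)\ \le\ \mathbf 1\{M(x)>0\}.\tag{5}$$

*Proof.* Let $\xi$ have iid coordinates with density proportional to $(\sin y/y)^{4s}$. Since $\sin^41>1/2$,
$$\mathbb E|\xi_a|^{2s}\le\frac{\int\min\{1,|y|^{-2s}\}\,dy}{2\cdot2^{-s}}\le 2^{s+1}\le4^s.$$
There are $2^s+1\le4^s$ coordinates, so $\mathbb E\|\xi\|_\infty^{2s}\le4^{2s}$. Put $\zeta=(4s/d)\xi$ and $U=2\|\zeta\|_\infty/\varepsilon=\|\xi\|_\infty/64$. Then $\mathbb EU^s\le16^{-s}$ and $\mathbb E(1+U)^s\le2^s$.

With $\omega(u)=(1+|u|)^{-s}$, define
$$g(u)=\mathbf 1\{u>1\}-8^{-s}\omega(u),\qquad f(x)=\mathbb E\,g\big(M(x+\zeta)/\varepsilon\big).$$
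The density of $\zeta_a$ has Fourier transform supported in $[-d,d]$, and all its derivatives are integrable. As $|g|\le1$, the Paley–Wiener theorem gives $f\in\mathcal B_d$, and $\|f\|_\infty\le1$.

Write $u=M(x)/\varepsilon$ and $u'=M(x+\zeta)/\varepsilon$, so that $|u'-u|\le U$. The ratio $\omega(u')/\omega(u)$ lies between $(1+U)^{-s}$ and $(1+U)^s$. Using Jensen's inequality for the lower bound,
$$16^{-s}\omega(u)\le8^{-s}\,\mathbb E\omega(u')\le4^{-s}\omega(u).$$
In particular, $-4^{-s}\omega(u)\le f(x)\le1$ for all $x$. Two cases remain.

* If $u\le0$, then $\mathbb P\{u'>1\}\le\mathbb P\{U>1+|u|\}\le16^{-s}\omega(u)$. Hence $f(x)\le0$.
* If $u>2$, then $\mathbb P\{u'\le1\}\le\mathbb P\{U\ge(1+u)/3\}\le(3/16)^s\omega(u)$. Hence $1-f(x)\le((3/16)^s+4^{-s})\omega(u)\le2^{-s}\omega(u)$. $\square$

To handle arbitrary answer sets, we merge wrong answers at random. Merging can only lower the margin.

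**Lemma 3.** Let $0<d\le n/4$, $s\ge1$ and $\varepsilon=512s/d$. There are a function $F_s$ and a randomized statistic $Y_s$ of $n$ iid draws from any distribution $p$ on $\{0,1,2,\dots\}$ such that:

* (a) $|Y_s|\le e^{8d^2/n}$ and $|\mathbb EY_s-F_s(p)|\le e^{-n/11}$;
* (b) $\mathbf 1\{M(p)>3\varepsilon\}-2^{-s}(1+2\varepsilon^{-2})\le F_s(p)\le\mathbf 1\{M(p)>0\}$;
* (c) if $p$ is supported on $\{0,\dots,2^s\}$, then $F_s(p)$ satisfies the bounds (5).

*Proof.* Let $h(a)=a$ for $a\le2^s$. For $a>2^s$, let the $h(a)$ be independent and uniform on $\{1,\dots,2^s\}$. Let $p^h$ be the image of $p$ under $h$. Apply Lemma 1 to the draws $h(X_r)$ and the function $f$ of Lemma 2, and put $F_s(p)=\mathbb Ef(p^h)$. This gives (a) and (c). The upper bound in (b) holds because $M(p^h)\le M(p)$.

Let $u=\max_{a\ge1}p^h(a)$ and $v=\max_{a\ge1}p(a)$, so that $M(p)-M(p^h)=u-v\ge0$. The sum of $p(a)p(a')$ over ordered pairs $a\ne a'$ in the heaviest wrong bucket is at least $u^2-uv\ge(u-v)^2$. Any two answers collide with probability at most $2^{-s}$, so $\mathbb E(u-v)^2\le2^{-s}$.

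If $u-v\le\varepsilon$, then (5) gives $f(p^h)\ge\mathbf 1\{M(p)>3\varepsilon\}-2^{-s}$. The opposite event has probability at most $2^{-s}\varepsilon^{-2}$, and $f\ge-1$. This proves (b). $\square$

## 3. The estimator and its risk

In this section, constants in $\lesssim$ depend only on $\beta$ and $L$.

### 3.1 Tools

**Empirical margins.** Let $\hat M_q(w)$ be the margin computed from the empirical distributions of $n$ generations per model. Both $M_q$ and $\hat M_q$ are 1-Lipschitz for the $\ell_1$ norm, since they are minima of linear functions with coefficients in $[-1,1]$.

Given $q$, we have $\mathbb E|\hat M_q(w)-M_q(w)|\le\sqrt2\,\mathbb E\|\hat p_{w,q}-p_{w,q}\|_2\le\sqrt{2/n}$. Changing the $r$th generation of all the models changes $\hat M_q(w)$ by at most $2/n$. McDiarmid's inequality therefore gives, for any $A$ and any $x\ge1$,
$$\mathbb P\big\{|\hat M_q(w)-M_q(w)|>3\sqrt{x/n}\ \big|\ q\big\}\le e^{-x}.\tag{6}$$

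**Lower confidence bounds.** Take $Q$ iid copies of a variable $H\in[-1,1]$. Let $\hat h_+$ and $\hat h_-$ be the sample means of its positive and negative parts. For $x>0$ and $t=\sqrt{x/Q}$, put
$$\mathrm{lcb}_x(H)=\Big(\sqrt{\hat h_+}-t\Big)_+^2-\Big(\sqrt{\hat h_-}+t\Big)^2.$$

**Lemma 4.** We have
$$\mathbb E\big(\mathrm{lcb}_x(H)-\mathbb EH\big)_+\le\frac{4e^{-x}}{\sqrt Q},\qquad \mathbb E\,\mathrm{lcb}_x(H)\ge\mathbb EH-4t\sqrt{\mathbb P\{H\ne0\}}-t^2.$$

*Proof.* Let $h_\pm=\mathbb E\hat h_\pm$. Use Hoeffding's relative-entropy tail bound for $[0,1]$-valued variables [H, Theorem 1], together with $\mathrm{kl}(a,b)\ge(\sqrt a-\sqrt b)^2$. It shows that each one-sided deviation of $\hat h_\pm^{1/2}$ from $h_\pm^{1/2}$ exceeds $u$ with probability at most $e^{-Qu^2}$. Moreover,
$$(\mathrm{lcb}_x(H)-\mathbb EH)_+\le2\big(\hat h_+^{1/2}-h_+^{1/2}-t\big)_++2\big(h_-^{1/2}-\hat h_-^{1/2}-t\big)_+ .$$
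Since $\int_t^\infty e^{-Qu^2}du\le e^{-x}/\sqrt Q$, the first claim follows. The second follows from $(y-t)_+^2\ge y^2-2ty$ for $y\ge0$, and Jensen's inequality. $\square$

**Levels.** For $0<\delta\le1$, the simplex has an $\ell_1$ $\delta$-net with at most $(3/\delta)^K$ points. For $j\ge0$, let $\pi_j$ be a nearest-point map onto such a $2^{-j}$-net. Define
$$\gamma_j=2^{1-j},\qquad I_j(w)=\mathbf 1\{\hat M_q(\pi_jw)>\gamma_j\},\qquad H_j(w)=I_j(w)-I_{j-1}(w).$$
Note that $I_0=0$. As $w$ varies, $H_j(w)$ ranges over at most $(9\cdot2^{2j-1})^K\le e^{3Kj}$ random variables. By Lemma 4,
$$\mathbb E\max_w\big(\mathrm{lcb}_{6Kj}(H_j(w))-\mathbb EH_j(w)\big)_+\le4e^{-3j}/\sqrt Q.\tag{7}$$

Call level $j$ *accurate for* $(w,v)$ if $|\hat M_q(\pi_jw)-M_q(v)|\le\gamma_j$. Level $0$ is always accurate. Accuracy implies
$$\mathbf 1\{M_q(v)>2\gamma_j\}\le I_j(w)\le\mathbf 1\{M_q(v)>0\}.\tag{8}$$
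So if levels $j-1$ and $j$ are both accurate and $H_j(w)\ne0$, then $0<M_q(v)\le4\gamma_j$.

### 3.2 The estimator

Put $m=Q/K$. We may assume $m\ge3$, since otherwise (2) and (3) are trivial.

If $N>\exp(m^{1/12})$, keep only $N'=\lfloor\exp(m^{1/12})\rfloor$ generations. Since $\rho(m,N')\lesssim m^{-1/2}$ and $\mathcal P_2\subset\mathcal P_1$, bound (2) for $N'$ implies both (2) and (3) for $N$. We therefore assume
$$\log N\le m^{1/12}.\tag{9}$$

Split each model's generations on each question into two blocks of size $n=\lfloor N/2\rfloor$. Let $W$ be a $1/N$-net of $\Delta_K$ with $|W|\le(3N)^K$.

The **first block** defines $\hat M_q$, $I_j$ and $H_j$. Let $J$ be the largest $j\ge1$ with $\gamma_j\ge8\sqrt{(\log m)/n}$, or $J=0$ if there is none. Then $J\le\log_2N$ and $\gamma_J\lesssim\sqrt{(\log m)/N}$. By (6), whenever $\|w-v\|_1\le1/N$ and $j\le J$,
$$\mathbb P\{\text{level }j\text{ is not accurate for }(w,v)\mid q\}\le1/m.\tag{10}$$

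The **second block** supplies $n$ iid draws from $p_{w,q}$ for each $w\in W$. To get the $r$th draw, choose a model according to $w$ and take its $r$th generation in this block. Let $Y_s(w)$ be the statistic of Lemma 3 for these draws, with
$$d=\tfrac1{10}\sqrt{n\min\{n,\log m\}},\qquad\varepsilon_s=512s/d.$$
All auxiliary randomness is independent across questions. By Lemma 3(a), $|Y_s(w)|\le b:=m^{1/12}$. We use this statistic only on questions that the first block leaves undecided:
$$V_s(w)=\mathbf 1\{|\hat M_q(\pi_Jw)|\le\gamma_J\}\,Y_s(w)\quad(1\le s\le N),\qquad V_0(w)=0.$$

With $x_*=\log(bN|W|)$, define the scores
$$\hat S(w,0)=\sum_{j=1}^J\mathrm{lcb}_{6Kj}(H_j(w)),\qquad \hat S(w,s)=\hat S(w,0)+b\,\mathrm{lcb}_{x_*}(V_s(w)/b)\quad(s\ge1).$$
Let $(\hat w,\hat s)$ maximize $\hat S$ over $W\times\{0,\dots,N\}$, and output $\hat w$.

### 3.3 Proof of (2) and (3)

Put $S(w,s)=\mathbb E[I_J(w)+V_s(w)]$. Choose $w^\circ\in W$ with $\|w^\circ-w^\star\|_1\le1/N$.

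**Step 1: population scores.** Let $\delta=1/m+e^{-n/11}$. We claim that for every $w\in W$,
$$S(w,s)\le S(w)+\delta\quad(s\ge0),\qquad S(w,s)\ge\mathbb EF_s(p_{w,q})-\delta\quad(s\ge1).\tag{11}$$

Condition on $q$. Let $a_+$, $a_0$ and $a_-$ be the probabilities that $\hat M_q(\pi_Jw)$ lies above, inside and below $[-\gamma_J,\gamma_J]$. Write $F=F_s(p_{w,q})$, with $F=0$ if $s=0$. The two blocks are independent, so the conditional mean of $I_J+V_s$ is within $e^{-n/11}$ of $a_++a_0F$.

* If $M_q(w)\le0$, then $F\le0$, and $a_+\le1/m$ by (10). Hence $F\le a_++a_0F\le1/m$.
* If $M_q(w)>0$, then $F\le1$ and $a_-\le1/m$. Hence $F-1/m\le a_++a_0F\le1$.

Averaging over $q$ proves (11).

**Step 2: no empirical score is much too high.** By (7), Lemma 4 and the choice of $x_*$,
$$\mathbb E\max_{w,s}\big(\hat S(w,s)-S(w,s)\big)_+\le5/\sqrt Q.$$
Combine this with (11) and the maximality of $(\hat w,\hat s)$. For every fixed $s\le N$,
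$$\mathbb ES(\hat w)\ge\mathbb E\hat S(w^\circ,s)-5/\sqrt Q-\delta.\tag{12}$$

**Step 3: the scores at $w^\circ$ are not much too low.** Apply (8) and (10) to $(w^\circ,w^\star)$. They give $\mathbb P\{H_j(w^\circ)\ne0\}\le L(4\gamma_j)^\beta+2/m$. By Lemma 4 and (9),
$$S(w^\circ,0)-\mathbb E\hat S(w^\circ,0)\lesssim\sum_{j=1}^J\Big(\sqrt{\frac{j\,2^{-j\beta}}m}+\frac jm\Big)\lesssim m^{-1/2}.\tag{13}$$
They also give $S(w^\circ,0)\ge S(w^\star)-L(2\gamma_J)^\beta-1/m$. Write $\mathcal E=\mathbb ER(\hat w)-R(w^\star)$. Since $e^{-n/11}\lesssim N^{-\beta}$, (12) with $s=0$ yields
$$\mathcal E\lesssim m^{-1/2}+\Big(\frac{\log m}N\Big)^{\beta/2}.\tag{14}$$

Now let $s\ge1$ and $\alpha=\mathbb P\{|M^\star|\le2\gamma_J\}$. By (10), $\mathbb P\{V_s(w^\circ)\ne0\}\le\alpha+1/m$. By (9), $x_*/Q\lesssim m^{-11/12}$. Lemma 4 then gives
$$\mathbb EV_s(w^\circ)-b\,\mathbb E\,\mathrm{lcb}_{x_*}(V_s(w^\circ)/b)\lesssim m^{-3/8}\sqrt{\alpha+1/m}+m^{-5/6}\lesssim m^{-1/2}+m^{-1/4}\alpha.$$
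Together with (11)–(13), this shows that for $1\le s\le N$,
$$\mathcal E\lesssim m^{-1/2}+N^{-\beta}+m^{-1/4}\alpha+\big[S(w^\star)-\mathbb EF_s(p_{w^\circ,q})\big].\tag{15}$$

In the last two steps, $D=D(m,N)$. We use $D\le N$, $\varepsilon_s\ge1/N$ and $1+2\varepsilon_s^{-2}\le N^2$.

**Step 4: the class $\mathcal P_1$.** If $m\le N^{4\beta}$, then $\log m\lesssim\log N$ and $D\lesssim\sqrt{N\log N}$. So (14) gives (2).

If $m>N^{4\beta}$, then $m^{-1/4}\le N^{-\beta}$ and $d\asymp D$. Take $s=\lceil(\beta+2)\log_2N\rceil$. If $s>N$, then $\log N\gtrsim D$ and (2) is trivial. Otherwise, Lemma 3(b) gives
$$F_s(p_{w^\circ,q})\ge\mathbf 1\{M^\star>4\varepsilon_s\}-N^{-\beta}.$$
The bracket in (15) is therefore at most $L(4\varepsilon_s)^\beta+N^{-\beta}\lesssim(\log N/D)^\beta$. This proves (2).

**Step 5: the class $\mathcal P_2$.** If $m\le N^{\beta/2}$, then (14) gives $\mathcal E\lesssim m^{-1/2}$.

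If $m>N^{\beta/2}$, then again $d\asymp D$. The two-sided condition now controls $\alpha$:
$$m^{-1/4}\alpha\lesssim m^{-1/4}\Big(\frac{\log m}N\Big)^{\beta/2}\lesssim(N\log m)^{-\beta/2}\lesssim D^{-\beta}.$$
Take $s=\lceil2\beta+\log_2A\rceil$. If $s>N$, then $\log A\gtrsim D$ and (3) is trivial. Otherwise, Lemma 3(c) and $|M_q(w^\circ)-M^\star|\le\varepsilon_s$ give
$$F_s(p_{w^\circ,q})\ge\mathbf 1\{M^\star>3\varepsilon_s\}-(1+|M^\star|/\varepsilon_s)^{-s}.$$
Since $s\ge2\beta$,
$$\mathbb E(1+|M^\star|/\varepsilon_s)^{-s}\le\int_0^1\mathbb P\{|M^\star|\le\varepsilon_sy^{-1/s}\}\,dy\le2L\varepsilon_s^\beta.$$
The bracket in (15) is thus $\lesssim\varepsilon_s^\beta\lesssim(\log A/D)^\beta$. This proves (3). $\square$

Bound (3) also holds for $\mathcal R_{\rm sc}$. The estimator uses only the generations, and in the scalar model these can be simulated from the sufficient counts. Choosing the model with the larger weight in $\hat w$ does not increase the risk.

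For fixed $K$ and $Q\ge K$, we have $D(Q/K,N)\asymp D(Q,N)$. For $Q<K$, the claimed rates are of constant order. This completes the upper bounds in Theorems 1 and 2.

## 4. Lower bounds

For a signed measure $\nu$, write $\nu=\nu^+-\nu^-$ for its Jordan decomposition and $\|\nu\|$ for its total mass $|\nu|(\mathbb R)$. Write $\nu^\dagger$ for its reflection about zero.

### 4.1 Moment matching across a gap

**Lemma 5.** Let $1\le s\le r$ be integers, $a>0$, and $\varepsilon=sa/(32r)$. There is a signed measure $\nu$ on $[-a,0]\cup[\varepsilon,a]$ that annihilates all polynomials of degree at most $r$ and satisfies
$$\nu([\varepsilon,a])\ge\tfrac23,\qquad|\nu|([\varepsilon,a])\le\tfrac43,\qquad\|\nu\|\le11^s.$$

Thus mass $11^s$ on the negative side allows a gap about $s$ times wider than the usual resolution $a/r$. The class $\mathcal P_1$ does not restrict negative margins, so we will be able to take $s\asymp\log N$.

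*Proof.* Let $F$ be a real polynomial of degree at most $r$. Let $F_-$, $F_0$ and $F_+$ be its sup norms on $[-a,0]$, $[0,\varepsilon]$ and $[\varepsilon,a]$, and let $\|F\|$ be their maximum. Bernstein's growth inequality for polynomials gives, for complex $z$,
$$|F(z)|\le\|F\|\Big(|z/a|+\sqrt{1+|z/a|^2}\Big)^r\le\|F\|e^{r|z|/a}.$$
Cauchy's estimate on circles of radius $31\varepsilon$ then gives
$$|F^{(s)}(y)|/s!\le(31\varepsilon)^{-s}e^s\|F\|\qquad(|y|\le\varepsilon).$$

Interpolate $F$ at the $s$ nodes $-k\varepsilon/s$, $0\le k<s$. At any $x\in[0,\varepsilon]$, the interpolation error is at most $(2e/31)^s\|F\|\le\|F\|/4$. The absolute values of the Lagrange basis polynomials at $x$ sum to at most
$$\sum_{k=0}^{s-1}\frac{(2s)^{s-1}}{k!\,(s-1-k)!}=\frac{(4s)^{s-1}}{(s-1)!}\le\frac{11^s}4.$$
Hence $4F_0\le11^sF_-+(F_-+F_0+F_+)$, and so
$$|F(\varepsilon)|\le\frac{11^s+1}3F_-+\frac13F_+ .$$

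By the Hahn–Banach and Riesz theorems, there are signed measures $\mu_-$ on $[-a,0]$ and $\mu_+$ on $[\varepsilon,a]$ with
$$F(\varepsilon)=\int F\,d\mu_-+\int F\,d\mu_+,\qquad\|\mu_-\|\le\frac{11^s+1}3,\qquad\|\mu_+\|\le\frac13,$$
for all such $F$. Take $\nu=\delta_\varepsilon-\mu_--\mu_+$. $\square$

From now on, set
$$r=\min\{2N,\lceil\log_2(4QN)\rceil\},\qquad a=\frac18\sqrt{\frac r{2N}}.$$
The gap in Lemma 5 is then
$$\varepsilon=\frac s{256\sqrt{2Nr}}\asymp\frac s{D(Q,N)}.$$
Let $P_z$ be the law of $2N$ iid signs with mean $z$.

**Lemma 6.** If $\nu$ is supported on $[-2a,2a]$ and annihilates all polynomials of degree at most $r$, then $\big\|\int P_z\,d\nu(z)\big\|_1\le\|\nu\|/(8Q)$.

*Proof.* We have $(dP_z/dP_0)(y)=\prod_i(1+zy_i)$. Products of distinct coordinates $y_i$ are orthonormal under $P_0$. By Cauchy–Schwarz,
$$\Big\|\int P_z\,d\nu\Big\|_1^2\le\sum_{r<j\le2N}\binom{2N}j\Big(\int z^jd\nu\Big)^2\le\|\nu\|^2\sum_{r<j\le2N}\Big(\frac{er}{16j}\Big)^j.$$
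The last sum is empty if $r=2N$. Otherwise it is at most $4^{-r}\le(8Q)^{-2}$. $\square$

### 4.2 Reduction to testing

All our hard instances use only two answers. A question has a *type* $z\in[-1,1]^K$, meaning that $p_i(0\mid q)=(1+z_i)/2$. Its margin is $M_q(w)=\langle w,z\rangle$.

Given a law $\Pi$ on types, form a random environment as follows. The population is uniform on $\Lambda$ questions, whose types are drawn iid from $\Pi$. As in [ZA], such a construction makes the identity of a question uninformative.

**Lemma 7.** Suppose that two type laws $\Pi_+$ and $\Pi_-$ satisfy the following.

1. With probability tending to one as $\Lambda\to\infty$, the environment built from $\Pi_\pm$ lies in the class considered, and every $w$ with $\pm(w_1-w_2)\le0$ has excess risk at least $\Delta$.
2. When each new question has an independent type from $\Pi_\pm$, the two laws of the observed generations are within total variation $1/2$, for every permitted sampling strategy.

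Then the minimax excess risk is at least $\Delta/4$.

*Proof.* As $\Lambda\to\infty$, the probability that the same question is drawn twice from the population tends to zero. Given distinct identities, the types are iid, so the identities act only as external randomness. By condition 2,
$$\mathbb P_+\{\hat w_1\le\hat w_2\}+\mathbb P_-\{\hat w_1\ge\hat w_2\}\ge\tfrac12-o(1).$$
Average the two Bayes risks, use condition 1, and let $\Lambda\to\infty$. $\square$

In each application, condition 1 follows from the law of large numbers. It requires only support constraints and finitely many strict inequalities between frequencies of fixed sets of types. We take $\Delta$ to be half of the risk gap under $\Pi_\pm$.

### 4.3 The term $Q^{-1/2}$

Use the types $(Z,-Z,0,\dots,0)$, so that $M_q(w)=(w_1-w_2)Z$. Under $\Pi_\pm$, let $Z\in\{-1,1\}$ have mean $\pm\theta$, where $\theta=1/(4\sqrt Q)$.

A vertex of the simplex is optimal, and it has $|M^\star|=1$. The risk gap is $\theta$. Even if the types are revealed, the Kullback–Leibler divergence is at most $4Q\theta^2=1/4$. Pinsker's inequality gives condition 2. Hence $\mathcal R_1\ge\mathcal R_2\gtrsim Q^{-1/2}$.

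### 4.4 The class $\mathcal P_1$

Let $c=\min\{1,\beta/10\}$ and $s=\max\{1,\lfloor c\log N\rfloor\}$. Then $s\le\min\{r,\sqrt N\}$, so $\varepsilon\le\sqrt{s/N}\le N^{-1/4}$. Also $11^s\le11N^{\beta/4}$.

Take $\nu$ from Lemma 5 and put $\eta=\varepsilon^\beta/11$, so that $\eta\|\nu\|\le1$. Define the probability measures
$$G=\eta\nu^++\big(1-\tfrac12\eta\|\nu\|\big)\delta_{-1},\qquad G'=\eta\nu^-+\big(1-\tfrac12\eta\|\nu\|\big)\delta_{-1}.$$
Under $\Pi_+$, a question is of one of two equally likely kinds:
$$z=(Z,-1,-1,\dots,-1)\ \text{ with }Z\sim G,\qquad\text{or}\qquad z=(-1,Z,-1,\dots,-1)\ \text{ with }Z\sim G'.$$
The law $\Pi_-$ exchanges $G$ and $G'$.

A question of the first kind has margin $w_1Z-(1-w_1)$. It is solved only if $Z>0$ and $w_1>1/2$, and the vertex $e_1$ solves it whenever $Z>0$. The same holds for the second kind with $w_2$ and $e_2$. In particular, no weight solves questions of both kinds.

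Lemma 5 gives $G((0,1])-G'((0,1])\ge2\eta/3$. So under $\Pi_+$ the vertex $e_1$ is optimal, and every $w$ with $w_1\le w_2$ has excess risk at least $\eta/3$. At $e_1$, no margin lies in $(0,\varepsilon)$, and $\mathbb P\{M^\star>0\}\le2\eta/3<\varepsilon^\beta$. The one-sided margin condition therefore holds. The case of $\Pi_-$ is symmetric.

Now reveal the kind of each question. The informative data are $N$ iid signs with mean $Z$. Since $G-G'=\eta\nu$, Lemma 6 bounds the total variation by $1/(16Q)$ per question. Lemma 7 gives
$$\mathcal R_1(Q,N)\gtrsim\eta\gtrsim_\beta\Big(\frac{\log N}{D(Q,N)}\Big)^\beta.$$
This completes the proof of Theorem 1. $\square$

### 4.5 The class $\mathcal P_2$ and the scalar model

Take $\nu$ from Lemma 5 with $s=1$, and translate it by $-\varepsilon/2$. It still annihilates polynomials of degree at most $r$. It is now supported on $\{\varepsilon/2\le|z|\le2a\}$, and $\int\mathrm{sgn}\,d\nu\ge4/3$. Put $\eta=(\varepsilon/2)^\beta/22$ and
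$$G_+=\eta\big(\nu^++(\nu^-)^\dagger\big)+(1-\eta\|\nu\|)\,\frac{\delta_{-1}+\delta_1}2,\qquad G_-=G_+^\dagger .$$
Use the types $(Z,-Z,0,\dots,0)$ with $Z\sim G_\pm$.

We have $|Z|\ge\varepsilon/2$ and $\mathbb P\{|Z|<1\}\le11\eta<(\varepsilon/2)^\beta$. So the two-sided condition holds at the optimal vertex. The risk gap is $\int\mathrm{sgn}\,dG_+\ge4\eta/3$.

The informative data are $2N$ iid signs with mean $Z$, and $G_+-G_-=\eta(\nu-\nu^\dagger)$ has total mass at most one. Lemmas 6 and 7 give $\mathcal R_2\gtrsim_\beta D(Q,N)^{-\beta}$.

For $K=2$, this pair and the pair of Section 4.3 lie in the scalar model. Le Cam's two-point inequality therefore gives the same lower bounds for $\mathcal R_{\rm sc}$.

**Conjecture (1) fails.** Let $n=2N$ and $Q=\lceil(n\log n)^\beta\rceil$. We have proved that $\mathcal R_{\rm sc}\asymp(n\log n)^{-\beta/2}$. Since $1+x\ge2^x$ on $[0,1]$,
$$\kappa_{d,n}^2\ge\prod_{j=1}^d(1+j/n)\ge2^{d^2/(2n)}.$$
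If $d^2\ge2\beta n\log_2\log n$, then $\kappa_{d,n}/\sqrt Q\gtrsim n^{-\beta/2}$. Otherwise $d^{-\beta}\gtrsim(n\log\log n)^{-\beta/2}$. Hence
$$\frac{\Psi}{\mathcal R_{\rm sc}}\gtrsim\Big(\frac{\log n}{\log\log n}\Big)^{\beta/2}\longrightarrow\infty .$$
This completes the proof of Theorem 2. $\square$

Formula (1) charges the variance of deconvolution on every question. Step 5 of Section 3.3 shows that it need only be paid on the small fraction of undecided questions.

## 5. Proof of Theorem 3

Constants may now depend on $K$, and we may assume that $B$ is large.

**Upper bound.** For $j\ge1$, put
$$n_j=9j^24^j,\qquad Q_j=\Big\lfloor\frac B{2Kj^2n_j}\Big\rfloor .$$
For each level $j$ with $Q_j\ge1$, draw $Q_j$ fresh questions and $n_j$ generations per model on each. The total cost is at most $B\sum_j1/(2j^2)\le B$. On these levels, $1/Q_j\lesssim j^44^j/B$.

Define $I_j(w)$ as in Section 3.1, now using the first $n_j$ generations, and keep $I_0=0$. By (6), level $j$ is accurate for $(w,w)$ except with conditional probability $e^{-j^2}$. Each level-$j$ question gives one copy of $H_j(w)=I_j(w)-I_{j-1}(w)$. Computing the $j$th term from these $Q_j$ copies, maximize
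$$\hat S(w,J)=\sum_{j=1}^J\mathrm{lcb}_{6Kj}(H_j(w))-e^{-J^2}$$
over $w\in\Delta_K$ and all $J$ with $Q_J\ge1$. Call the maximizer $(\hat w,\hat J)$.

The means telescope, and (8) gives
$$\sum_{j\le J}\mathbb EH_j(w)=\mathbb EI_J(w)\le S(w)+e^{-J^2}.$$
By (7), it follows that
$$\mathbb E\big[\hat S(\hat w,\hat J)-S(\hat w)\big]\le\sum_{j:\,Q_j\ge1}\frac{4e^{-3j}}{\sqrt{Q_j}}\lesssim B^{-1/2}.$$

At $w^\star$, (8) gives
$$\mathbb P\{H_j(w^\star)\ne0\}\le L(4\gamma_j)^\beta+2e^{-(j-1)^2}\lesssim2^{-j\beta},\qquad S(w^\star)-\mathbb EI_J(w^\star)\lesssim2^{-J\beta}.$$
Compare $\hat S(\hat w,\hat J)$ with $\hat S(w^\star,J)$ and apply Lemma 4. For every $J$ with $Q_J\ge1$,
$$\mathbb ER(\hat w)-R(w^\star)\lesssim B^{-1/2}\sum_{j=1}^Jj^{5/2}2^{j(1-\beta/2)}+\frac{J^54^J}B+2^{-J\beta}.$$

Choose $2^J\asymp(B/\log^7B)^{1/(\beta+2)}$, for which $Q_J\ge1$. The last two terms are $\lesssim(\log^7B/B)^{\beta/(\beta+2)}$. If $\beta>2$, the sum over $j$ is bounded. If $\beta\le2$, the first term is at most
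$$J^{7/2}2^{J(1-\beta/2)}B^{-1/2}\lesssim(\log^7B/B)^{\beta/(\beta+2)}.$$

**Lower bound.** A strategy sees at most $B$ questions, so Section 4.3 gives the term $B^{-1/2}$.

For the other term we use a rare-biased-coin instance; compare [LV]. Put $\varepsilon=\frac14B^{-1/(\beta+2)}$ and $\eta=\varepsilon^\beta/2$. Use the types $(Z,-Z,0,\dots,0)$. Under $\Pi_\pm$, let $Z=\pm\varepsilon$ with probability $\eta$, and $Z=0$ otherwise. The one-sided margin condition holds, and the risk gap is $\eta$.

Fix a strategy. Let $\mathbb P_\pm$ be the laws of its transcript, and let $\mathbb P_0$ be the law when $Z\equiv0$. Then
$$\frac{d\mathbb P_\pm}{d\mathbb P_0}=\prod_q(1-\eta+\eta\,\ell_q).$$
Here $\ell_q$ has one factor $1\pm\varepsilon y$ for each generation from model 1 or 2 on question $q$. Under $\mathbb P_0$, each such $y$ is a fair sign given the past. By concavity, $\log(1-\eta+\eta\ell)\ge\eta\log\ell$. Hence
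$$\mathrm{KL}(\mathbb P_0\,\|\,\mathbb P_\pm)\le-\eta\,\mathbb E_0\sum_q\log\ell_q\le\frac{\eta B}2\log\frac1{1-\varepsilon^2}\le\eta B\varepsilon^2\le\frac1{32}.$$
Pinsker's inequality gives $\mathrm{TV}(\mathbb P_+,\mathbb P_-)\le1/4$. Lemma 7 then gives $\mathcal R^{\rm seq}(B)\gtrsim\eta\asymp B^{-\beta/(\beta+2)}$.

**Equal allocation.** Let $KQN\le B$, and put $N_B=(B\log^\beta B)^{1/(1+\beta)}$. Then
$$\sqrt{N_B/B}=\Big(\frac{\log B}{N_B}\Big)^{\beta/2}=\Big(\frac{\log B}B\Big)^{\frac{\beta}{2\beta+2}}.$$
If $N\ge N_B$, then $Q^{-1/2}\ge\sqrt{N_B/B}$. If $N\le N_B$, then
$$\frac{\log N}{D(Q,N)}\ge\frac{\log N}{\sqrt{N\log B}}\gtrsim\sqrt{\frac{\log B}{N_B}}.$$
When $N\asymp N_B$ and $Q\asymp B/N_B$, both terms of $\rho(Q,N)$ have the claimed order. Theorem 1 finishes the proof. $\square$
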